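\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\HN}{\mathbb H^N}
\newcommand{\BB}{\mathbb B}
\newcommand{\LL}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Om}{\Omega}

\begin{document}

\title[Sharp reverse H\"older inequalities for the Poisson kernel]{Sharp reverse H\"older inequalities for the Poisson kernel of H\"ormander type operators in smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\textbf{Introduction}}

Let $X=\{X_1,\dots,X_m\}$ be smooth real vector fields in $\Rn$, $n\ge3$, whose iterated commutators span $\Rn$ at every point, and let $\LL=\sum_jX_j^*X_j$. In all that follows $D$ is a bounded connected open set with $C^\infty$ boundary. We are concerned with the harmonic measure $\omega^x$ of the Dirichlet problem
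\begin{equation}\label{DP}
\LL u=0\ \text{ in } D,\qquad u=\phi\ \text{ on }\p D .
\end{equation}
Denote by $\sigma$ the surface measure and by $\nu$ the outer unit normal, and put $W=(\sum_j\langle X_j,\nu\rangle^2)^{1/2}$. The \emph{characteristic set} is $\Sigma=\{W=0\}$, and the \emph{horizontal perimeter measure} is $d\sigma_X=W\,d\sigma$. If $G$ is the Green function, the two Poisson kernels are
\[
K(x,y)=|X_yG(x,y)|,\qquad P(x,y)=W(y)K(x,y),\qquad x\in D,\ y\in\p D\setminus\Sigma .
\]
We write $B(x,r)$ for the balls of the Carnot-Carath\'eodory distance $d$, and $\Delta(x,r)=\p D\cap B(x,r)$.

For the Laplacian in a Lipschitz domain, Dahlberg \cite{Da} proved that the Poisson kernel satisfies a reverse H\"older inequality with exponent $2$. After earlier work in groups of Heisenberg type \cite{LU}, \cite{CGN1}, a subelliptic theorem of this kind was obtained by Capogna, Garofalo and Nhieu \cite[Theorem 1.3]{CGN}. They assume that
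\begin{itemize}
\item[i)] $D$ is $C^\infty$;
\item[ii)] $D$ is non-tangentially accessible with respect to $d$ ($NTA_X$);
\item[iii)] $D$ satisfies a uniform outer $X$-ball condition, the $X$-balls being the superlevel sets of the fundamental solution;
\item[iv)] $\sigma_X(\Delta(x,r))\le C|B(x,r)|/r$ for $x\in\p D$ and small $r$.
\end{itemize}
They conclude that $\omega^{x_1}$ and $\sigma_X$ are mutually absolutely continuous, and that for every $p>1$ and all small $\Delta=\Delta(x_o,r)$
\begin{equation}\label{RH}
\left(\frac1{\sigma_X(\Delta)}\int_\Delta K(x_1,y)^p\,d\sigma_X(y)\right)^{1/p}\le\frac C{\sigma_X(\Delta)}\int_\Delta K(x_1,y)\,d\sigma_X(y).
\end{equation}

Here we remove iii) and iv) from the quantitative part of this theorem, and determine the optimal exponent that remains. From the qualitative part we remove ii) as well. Three comments will place these results in context.

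\medskip

1) Hypothesis iii) is a strong restriction. Jerison's paraboloids \cite{J} violate it, although they are real analytic domains in the Heisenberg group, and the only examples in \cite{CGN} known to satisfy i)--iv) lie in groups of Heisenberg type. To our knowledge, later work which controls the Poisson kernel at characteristic points has kept this hypothesis, see \cite{GM}, \cite{AG}. The boundary Schauder estimates of \cite{BCC}, \cite{BGM} hold away from $\Sigma$. Orponen and Villa \cite{OV} solve the $L^2$ Dirichlet problem in flag domains of $\mathbb H^1$. These are only Lipschitz, but have no characteristic points, so that result and ours are complementary.

2) Hypothesis iv) was verified in \cite{CG2} for real analytic domains and for domains \emph{of type $\le2$}, meaning that at each boundary point some $X_i$ or some $[X_i,X_j]$ is transversal to $\p D$. We prove that it holds for every smooth domain (Corollary \ref{C:ahl}).

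3) Without iii) the kernel $K$ may be unbounded, and the pointwise estimates on which \cite{CGN} rests are false. We weigh instead the growth of $K$ against the size of the set where that growth can occur. The relevant parameter is the following.

\begin{dfn}
For $x\in\p D$ let $\U(x,r)$ be the class of bounded continuous functions $u\ge0$ on $B(x,r)$ which vanish outside $D$ and solve $\LL u=0$ in $D\cap B(x,r)$. We call $\alpha\in(0,1]$ a \emph{decay exponent} of $D$ if there are $C,r_o>0$ such that
\begin{equation}\label{decay}
\sup_{B(x,t)}u\le C\,(t/r)^\alpha\sup_{B(x,r)}u\qquad\text{for } x\in\p D,\ 0<t<r<r_o,\ u\in\U(x,r).
\end{equation}
Given $\alpha$, we let $p_*\le\infty$ be the largest of the following numbers which applies to $D$:
\[
\frac2{1-\alpha}\ \text{ always};\qquad\min\Big\{4,\frac3{1-\alpha}\Big\}\ \text{ in type}\le2;\qquad\frac{N+1}{1-\alpha}\ \text{ in }\HN .
\]
Here $\HN$ is the Heisenberg group of dimension $2N+1$ with its standard vector fields.
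\end{dfn}

A domain with the exterior corkscrew condition, and hence any $NTA_X$ domain, has a decay exponent. Thus $p_*>2$ for all such domains. Our main result is the following.

\begin{thrm}\label{T:main}
Let $D$ be a $C^\infty$ $NTA_X$ domain and let $1<p<p_*$. There exist $C,R_1>0$, depending on $X$, $D$ and $p$, such that for $x_o\in\p D$ and $0<r<R_1$
\begin{equation}\label{ahl}
C^{-1}\frac{|B(x_o,r)|}r\le\sigma_X(\Delta(x_o,r))\le C\frac{|B(x_o,r)|}r ,
\end{equation}
and \eqref{RH} holds for every $x_1\in D\setminus B(x_o,Cr)$. In particular, \eqref{RH} always holds for some $p>2$.
\end{thrm}

Under iii) the barrier in the proof of \cite[Theorem 6.3]{CGN} gives $\alpha=1$, so $p_*=\infty$ and we recover the full range of exponents in \cite{CGN}. Our constants, however, come from a compactness argument and are not explicit. In a Carnot group of step two every smooth domain is of type $\le2$, and is $NTA_X$ by a theorem of Monti and Morbidelli \cite{MM}. Hence \eqref{RH} holds in \emph{every} smooth domain of such a group for some $p>3$, and in $\HN$ for some $p>\max\{3,N+1\}$. None of the three thresholds can be raised.

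\begin{thrm}\label{T:sharp}
\emph{(a)} For every $p>\max\{3,N+1\}$ there is a $C^\infty$ domain in $\HN$ for which $K(x_1,\cdot)\notin L^p(\sigma_X)$.

\emph{(b)} There is a system of step three in $\R^4$ such that, for every $p>2$, \eqref{RH} fails in some $C^\infty$ $NTA_X$ domain.
\end{thrm}

For the Dirichlet problem only a part of ii) is needed. Fix $\gamma>0$, and let $u^*(y)$ be the supremum of $|u|$ over the region $\{x\in D: d(x,y)\le(1+\gamma)d(x,\p D)\}$.

\begin{thrm}\label{T:dir}
Let $D$ be a $C^\infty$ domain with the exterior corkscrew condition, and let $p_*'<q\le\infty$, where $p_*'<2$ is the conjugate exponent of $p_*$. For $\phi\in L^q(\sigma_X)$ the generalized solution of \eqref{DP} is $u(x)=\int\phi\,K(x,\cdot)\,d\sigma_X$. It satisfies $\|u^*\|_{L^q(\sigma_X)}\le C\|\phi\|_{L^q(\sigma_X)}$, and converges nontangentially to $\phi$ $\sigma_X$-a.e.
\end{thrm}

For mutual absolute continuity, smoothness alone is enough.

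\begin{thrm}\label{T:ac}
Let $D$ be any $C^\infty$ domain and let $x\in D$. Then $d\omega^x=P(x,\cdot)\,d\sigma=K(x,\cdot)\,d\sigma_X$, and $0<P(x,\cdot)\le C$ on $\p D\setminus\Sigma$. The measures $\omega^x$, $\sigma$ and $\sigma_X$ are mutually absolutely continuous.
\end{thrm}

In type $\le2$ the bound on $P$ has a scale invariant form. For such domains the next result removes the outer ball condition from \cite[Theorems 1.5 and 1.6]{CGN}.

\begin{thrm}\label{T:sigma}
Let $D$ be a $C^\infty$ $NTA_X$ domain of type $\le2$. For $\Delta$ and $x_1$ as in Theorem \ref{T:main} one has $\sup_{\Delta\setminus\Sigma}P(x_1,\cdot)\le C\,\omega^{x_1}(\Delta)/\sigma(\Delta)$. The conclusions of Theorem \ref{T:dir} hold with $\sigma,P$ in place of $\sigma_X,K$, for every $1<q\le\infty$.
\end{thrm}

The paper is organized as follows. Sections \ref{S:pre} and \ref{S:DP} recall known results, and section \ref{S:rep} proves Theorem \ref{T:ac}. In section \ref{S:poly} we show that, at every small scale, $\p D$ is close to an algebraic hypersurface of bounded degree. Section \ref{S:limit} studies the limits of these hypersurfaces. Its main point is that solutions vanish almost linearly outside a set of codimension three. Section \ref{S:grad} converts this into an $L^p$ bound for the horizontal gradient. The scheme of these two sections is modelled on Federer's dimension reduction \cite{F} and its quantitative form \cite{ChN}, and points are classified by their leading polynomial as in the study of nodal sets \cite{Ha}. Theorems \ref{T:main}, \ref{T:dir} and \ref{T:sigma} are proved in section \ref{S:RH}. Section \ref{S:ex} proves Theorem \ref{T:sharp}, and answers in step two a question from \cite{CGN} about outer gauge balls.

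\section{\textbf{Preliminaries}}\label{S:pre}

We write $D=\{\rho>0\}$ with $\rho$ smooth and $|\nabla\rho|=1$ on $\p D$, so that $W=|X\rho|$. For a word $I=(i_1,\dots,i_l)$ we let $|I|=l$ and $X_I=X_{i_1}\cdots X_{i_l}$. The Euclidean ball $\{|\xi|<t\}$ is denoted by $\BB_t$, and $\BB=\BB_1$.

Let $s$ be such that the commutators of length $\le s$ span $\Rn$ near $\overline D$. By \cite{NSW}, near $\overline D$ one has $C^{-1}|x-y|\le d(x,y)\le C|x-y|^{1/s}$, and $|B(x,2r)|\le C|B(x,r)|$ for $r\le r_o$. For larger radii we read $|B(x,r)|$ as $|B(x,r_o)|$. We shall use the scaling maps of \cite{NSW} in the uniform version of \cite{St} and \cite[Section 7.1]{SS}.

\begin{thrm}\label{T:scale}
For $x$ in a compact set and $0<r<r_o$ there are vector fields $Z_1,\dots,Z_n$, taken from a fixed finite list of constant multiples of commutators and having lengths $d_i\le s$, such that the map $\Phi(\xi)=\Phi_{x,r}(\xi)=\exp(\sum_i\xi_ir^{d_i}Z_i)x$ has the following properties, uniformly in $x$ and $r$.
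\begin{itemize}
\item[(a)] $\Phi$ is a diffeomorphism of $\BB$ onto an open subset of $B(x,r)$, and $|\det d\Phi|\approx|B(x,r)|$.
\item[(b)] The pull-backs $Y_j=\Phi^*(rX_j)$ are bounded in every $C^k(\BB)$. At each point, some $n$ of their commutators of length $\le s$ have determinant bounded away from zero.
\end{itemize}
\end{thrm}

Since the $Y_j$ are bounded, there is $\kappa\in(0,\frac12)$ such that
\begin{equation}\label{kappa}
B(\Phi(a),\kappa r)\subset\Phi(a+\BB_{1/4})\qquad\text{for }|a|\le1/4 .
\end{equation}
The pull-back of $-r^2\LL$ is
\begin{equation}\label{L}
L=\sum_jY_j^2+r\sum_j\big((\operatorname{div}X_j)\circ\Phi\big)Y_j .
\end{equation}
Transporting a fixed bump function by $\Phi$, we obtain a smooth $\chi$ with
\begin{equation}\label{chi}
0\le\chi\le1,\quad\chi=0\text{ on }B(x,\kappa r),\quad\chi=1\text{ off }B(x,r),\quad\sum_j|X_j^2\chi|\le Cr^{-2}.
\end{equation}

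The next observation goes back to Derridj's proof that $\sigma(\Sigma)=0$, see \cite{De}.

\begin{lemma}\label{L:der}
For any H\"ormander system, the characteristic points of a smooth hypersurface lie in countably many submanifolds of $\Rn$ of codimension two.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $\rho$ be a local defining function and $y$ a characteristic point. Since $d\rho(y)\ne0$, some word has $X_I\rho(y)\ne0$. Take a shortest one, $X_I=X_jX_J$, and let $g=X_J\rho$. At $y$ we have $\rho=g=0$ and $X_j\rho=0\ne X_jg$. Hence $y$ belongs to the manifold $\{\rho=g=0,\ d\rho\wedge dg\ne0\}$.
\end{proof}

\section{\textbf{Known results on the Dirichlet problem}}\label{S:DP}

We use the maximum principles and the Perron-Wiener-Brelot solution $H_\phi(x)=\int\phi\,d\omega^x$ of \cite{B}; the latter exists whenever $\phi\in L^1(\omega^x)$. If $\Gamma$ is a fundamental solution, then $G(x,\cdot)=\Gamma(x,\cdot)-H_{\Gamma(x,\cdot)}$. This function is symmetric and positive, and by \cite{NSW}, \cite{SC}
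\begin{equation}\label{green}
G(x,y)\le C\,\frac{d(x,y)^2}{|B(x,d(x,y))|}.
\end{equation}
We extend $G(x,\cdot)$ by zero outside $D$.

Non-characteristic points are regular for \eqref{DP} \cite{B}. A solution which continuously assumes smooth boundary values near such a point is smooth up to the boundary there \cite{KN}, \cite{De}. This local result applies to $G(x,\cdot)$, to $H_\phi$ with $\phi$ smooth, and to the functions in $\U(x,r)$. Gradients on $\p D\setminus\Sigma$ are always taken from within $D$.

An open set $\Om$ has the \emph{corkscrew condition} if there is $M$ such that, for $x\in\p\Om$ and small $r$, some $A_r(x)\in B(x,r)$ satisfies $B(A_r(x),r/M)\subset\Om$. The \emph{exterior corkscrew condition} for $D$ is this condition for $\Rn\setminus\overline D$. It implies that all boundary points are regular and that \eqref{decay} holds for some $\alpha>0$, see \cite{D}, \cite{CG1}. The domain $D$ is $NTA_X$ if it has both corkscrew conditions and satisfies the \emph{Harnack chain condition}: two points of $D$ at distance $\ge\delta$ from $\p D$ and $\le\ell\delta$ from each other are joined by a chain of at most $C(\ell)$ balls in $D$, each with radius comparable to its distance from $\p D$.

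\begin{thrm}\label{T:CG}
Let $D$ be $NTA_X$. There is $M_o$ such that the following hold for $x\in\p D$ and small $r$.
\begin{itemize}
\item[(a)] If $u,v\in\U(x,M_or)$ are positive in $D\cap B(x,M_or)$, then $u\le Cu(A_r(x))$ and $u/u(A_r(x))\approx v/v(A_r(x))$ in $D\cap B(x,r)$.
\item[(b)] If $x_1\in D\setminus B(x,M_or)$, then
\[
\omega^{x_1}(\Delta(x,2r))\approx\omega^{x_1}(\Delta(x,r))\approx r^{-2}|B(x,r)|\,G(x_1,A_r(x)).
\]
\item[(c)] For fixed $x_1$, $(H_\phi)^*$ is bounded by a multiple of the Hardy-Littlewood maximal function of $\phi$ with respect to $\omega^{x_1}$.
\item[(d)] $\sigma_X(\Delta(x,r))\ge c|B(x,r)|/r$.
\end{itemize}
\end{thrm}

Parts (a)--(c) are from \cite{CG1}; for (a) see also \cite{LS}. Part (d) is \cite[Theorem 8.3]{CGN}. None of them uses iii) or iv).

\section{\textbf{A representation formula in arbitrary smooth domains}}\label{S:rep}

We begin with the classical exponential barrier, keeping track of how it degenerates near $\Sigma$. For a different class of hypoelliptic operators, related polarity results and barrier estimates appear in \cite{RR}, \cite{R}.

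\begin{lemma}\label{L:bar}
On the ball $\{|z-y|<1/A\}$ let $L=\sum_{j=1}^mY_j^2+Y_0$, where all the vector fields have $C^1$ norm at most $A$. Suppose that $\|g\|_{C^2}\le A$, $g(y)=0$, and $w=|(Y_1g,\dots,Y_mg)(y)|>0$. Let $0\le v\le1$ be continuous wherever $Yg\ne0$, vanish on $\{g=0\}$, and solve $Lv=0$ near each point where $v>0$. Then, with $C=C(A,m,n)$,
\[
v(z)\le Cw^{-2}\big(|g(z)|+|z-y|^2\big).
\]
In particular, if $v$ is smooth up to $\{g=0\}$ from one side near $y$, then $|Yv(y)|\le C/w$ from that side.
\end{lemma}

\begin{proof}[\textbf{Proof}]
By symmetry we may work in $\{g>0\}$. Put $\psi=g+|z-y|^2$ and $O=\{g>0,\ \psi<c^2w^2\}$. Outside $O$ the estimate is trivial. On $\overline O$ we have $|z-y|\le cw$, so for small $c$ both $|Yg|$ and $|Y\psi|$ are at least $w/2$, while $|L\psi|\le C_1$. Let $\lambda=8C_1/w^2$ and
\[
h=\frac{1-e^{-\lambda\psi}}{1-e^{-\lambda c^2w^2}} .
\]
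Then $Lh$ has the sign of $L\psi-\lambda|Y\psi|^2<0$, and $v\le h$ on $\p O$. At a positive interior maximum of $v-h$ we would have $v>0$, hence $L(v-h)>0$, which is impossible. Thus $v\le h\le Cw^{-2}\psi$ in $O$. Finally, $\nabla v(y)=\tau\nabla g(y)$ with $|\tau|\le Cw^{-2}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:ac}}]
Write $G=G(x,\cdot)$, and let $y\in\p D\setminus\Sigma$. Since $G$ is bounded near $\p D$, Lemma \ref{L:bar} with $g=\rho$ gives $K(x,y)\le C/W(y)$, that is, $P(x,y)\le C$.

For positivity we use Hopf's argument. Let $h=e^{\lambda(\rho-|z-y|^2)}-1$. For large $\lambda$ we have $\LL h<0$ in a small Euclidean ball about $y$. Also $h\le0$ on $\p D$, and the part of the sphere where $h\ge0$ is a compact subset of $D$. Hence $G\ge ch$ in the intersection of $D$ with the ball, and $P(x,y)>0$.

By Lemma \ref{L:der} the compact set $\Sigma$ has $\sigma$-finite $\mathcal H^{n-2}$ measure, and therefore zero Newtonian capacity \cite[Section 4.7]{EG}. So there are smooth functions $0\le\eta_k\le1$ which vanish near $\Sigma$, equal $1$ outside its $1/k$-neighborhood, and satisfy $\|X\eta_k\|_{L^2}\le C\|\nabla\eta_k\|_{L^2}\to0$.

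Let $\phi\in C^\infty(\overline D)$, $u=H_\phi$ and $v=u-\phi$. The function $v$ is bounded, smooth on $\overline D\setminus\Sigma$, and zero on $\p D\setminus\Sigma$. Testing $\LL v=-\LL\phi$ against $\eta_k^2v$ gives $\int_D\eta_k^2|Xv|^2\le C+C\int|X\eta_k|^2$. Hence $Xu\in L^2(D)$. In the same way, $XG$ is square integrable near $\p D$.

The vector field $\sum_j(G\,X_ju-u\,X_jG)X_j$ has divergence $u(x)\delta_x$ in $D$, and normal component $\phi\,P(x,\cdot)$ on $\p D\setminus\Sigma$. Multiplying it by $\eta_k$, we find for large $k$
\[
\int_{\p D}\eta_k\,\phi\,P(x,\cdot)\,d\sigma=u(x)+\int_D\langle G\,Xu-u\,XG,X\eta_k\rangle .
\]
The last integral tends to zero. Therefore $\int\phi\,d\omega^x=\int\phi\,P(x,\cdot)\,d\sigma$ for all smooth $\phi$. Since $\sigma(\Sigma)=0$, and $P,W>0$ off $\Sigma$, the theorem follows.
\end{proof}

\section{\textbf{Polynomial models of the boundary}}\label{S:poly}

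In this section $x\in\p D$, $r$ is small, $\Phi=\Phi_{x,r}$, $\tilde\rho=\rho\circ\Phi$ and $b=ns$.

\begin{lemma}\label{L:poly}
Let $T$ be the Taylor polynomial of $\tilde\rho$ at $0$ of degree $6b$. Then $|\nabla\tilde\rho|\ge cr^b$ on $\BB$, and $\|\tilde\rho-T\|_{C^2(\BB)}\le Cr^{6b+1}$. Moreover, there is a diffeomorphism $\Theta$ of $\BB_{3/4}$ onto a set containing $\BB_{1/2}$ such that
\[
\tilde\rho\circ\Theta=T,\qquad\|\Theta-\mathrm{id}\|_{C^2}\le Cr .
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
We have $\|d\Phi\|\le Cr\le1$ and $|\det d\Phi|\ge c|B(x,r)|\ge cr^b$. So the least singular value of $d\Phi$ is at least $cr^b$, which gives the first claim. The formula for $\Phi$ shows that $|\p^\beta\tilde\rho|\le C_\beta r^{|\beta|}$, which gives the second.

Let $J(\xi,\tau)=\tilde\rho(\xi+\tau\nabla\tilde\rho(\xi))-\tilde\rho(\xi)$ for $\xi\in\BB_{3/4}$ and $|\tau|\le1$. This function has bounded derivatives, and $J_\tau\ge\frac12|\nabla\tilde\rho(\xi)|^2\ge cr^{2b}$. Since $J(\xi,0)=0$, we also have $|J_\xi|+|J_{\xi\xi}|\le C|\tau|$. The equation $J(\xi,\tau)=(T-\tilde\rho)(\xi)$ thus has a unique smooth solution $\tau(\xi)$, with $|\tau|\le Cr^{4b+1}$. Differentiating the equation gives $|\nabla\tau|\le Cr^{2b+1}$, and then $|\nabla^2\tau|\le Cr$. Take $\Theta=\mathrm{id}+\tau\nabla\tilde\rho$.
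\end{proof}

The zero set of a nonzero polynomial of bounded degree has bounded area in $\BB$, by Crofton's formula. Hence
\begin{equation}\label{area}
\mathcal H^{n-1}\big(\{\tilde\rho=0\}\cap\BB_{1/2}\big)\le C .
\end{equation}
On $\{\tilde\rho=0\}$ the change of variables formula gives
\begin{equation}\label{pull}
\Phi^*d\sigma=\frac{|\det d\Phi|}{|\nabla\tilde\rho|}\,d\mathcal H^{n-1},\qquad\Phi^*d\sigma_X=\frac{|\det d\Phi|}r\,\frac{|Y\tilde\rho|}{|\nabla\tilde\rho|}\,d\mathcal H^{n-1}.
\end{equation}
Together with \eqref{kappa} and Theorem \ref{T:scale}, these facts show that iv) is automatic.

\begin{cor}\label{C:ahl}
Every $C^\infty$ domain satisfies $\sigma_X(\Delta(x,r))\le C|B(x,r)|/r$ for $x\in\p D$ and small $r$.
\end{cor}

In type $\le2$ the rescaled boundary cannot develop singular points.

\begin{lemma}\label{L:type}
Let $D$ be of type $\le2$ and put $\mu=rW(x)+r^2$. Then $\|\tilde\rho\|_{C^2(\BB)}\le C\mu$, and $|Y\tilde\rho|+\sum_{i,j}|[Y_i,Y_j]\tilde\rho|\ge c\mu$ on $\BB$. In particular $|\nabla\tilde\rho|\ge c\mu$.
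\end{lemma}

\begin{proof}[\textbf{Proof}]
On $B(x,r)$ we have $\big||X\rho|-W(x)\big|\le Cr$, so $|\tilde\rho|\le C\mu$. As $|\nabla^2\tilde\rho|\le Cr^2$, the first bound follows by interpolation. The second quantity equals $r|X\rho|+r^2\sum|[X_i,X_j]\rho|$. It is therefore at least $\max\{cr^2,\,rW(x)-Cr^2\}\ge c'\mu$.
\end{proof}

\section{\textbf{Boundary estimates along blow-up sequences}}\label{S:limit}

In this section and the next, $D$ has the exterior corkscrew condition and decay exponent $\alpha$. Consider $x_k\in\p D$, $r_k\to0$, and $u_k\in\U(x_k,r_k)$ with $u_k\le1$. Let $\Phi_k,Y^k,L_k,\tilde\rho_k,T_k,\Theta_k$ be the objects attached above to $(x_k,r_k)$, and put
\[
v_k=u_k\circ\Phi_k,\qquad S_k=\{\tilde\rho_k=0\}\cap\overline\BB_{1/4}.
\]
Fix a norm on the polynomials of degree $\le6b$. After passing to a subsequence we may assume the following.
\begin{itemize}
\item $Y^k$ converges smoothly to a H\"ormander system $Y$ on $\BB$. By \eqref{L}, $L_k\to L_\infty=\sum_jY_j^2$.
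\item $T_k/\|T_k\|$ converges to a polynomial $F\not\equiv0$ with $F(0)=0$. By Lemma \ref{L:poly}, also $\tilde\rho_k/\|T_k\|\to F$ in $C^2(\BB)$.
\item $S_k$ converges in the Hausdorff distance to a compact set $S\subset\{F=0\}$.
\end{itemize}
Let $d_Y$ and $B_Y$ be the distance and the balls of $Y$. There is $t_o>0$ such that, if $a_k\to a\in\overline\BB_{1/3}$ and $t<t_o$, then for large $k$
\begin{equation}\label{balls}
\Phi_k(B_Y(a,t/2))\subset B(\Phi_k(a_k),tr_k)\subset\Phi_k(B_Y(a,2t)).
\end{equation}
Indeed, by Gronwall's lemma, sub-unit curves of $Y$ and $Y^k$ which start at $a$ and $a_k$ and have the same controls end at Euclidean distance $o(1)$. The gap is also $o(1)$ in both control distances, because the bound $d\le C|\cdot|^{1/s}$ is uniform over systems satisfying Theorem \ref{T:scale}(b).

For $a\in S$ define
\[
\mm(a,t)=\limsup_{k\to\infty}\ \sup_{B_Y(a,t)}v_k .
\]
Choose $a_k\in S_k$ tending to $a$. Then \eqref{decay}, \eqref{kappa} and \eqref{balls} give
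\begin{equation}\label{alpha}
\mm(a,t)\le Ct^\alpha .
\end{equation}
Applying \eqref{balls} to exterior corkscrew points, we also find for each small $t$ a point $e_t$ such that
\begin{equation}\label{cork}
d_Y(a,e_t)\le2t,\qquad B_Y(e_t,ct)\subset\{F\le0\}.
\end{equation}

We want to improve \eqref{alpha} outside a small set. Smallness is measured as follows.

\begin{dfn}
For $E\subset\overline\BB_{1/4}$ we write $\operatorname{codim}_YE\ge j$ if, for all $\tau<j$ and $\delta>0$, the set $E$ is covered by countably many balls $B_Y(a_i,t_i)$ with $a_i\in E$, $t_i<\delta$ and $\sum_i|B_Y(a_i,t_i)|\,t_i^{-\tau}<\delta$.
\end{dfn}

This property passes to countable unions and, by doubling, to subsets.

\begin{lemma}\label{L:codim}
Let $g=(g_1,\dots,g_j)$ be smooth, and suppose that at each point of $E$ the $g_i$ vanish and have independent differentials. Then $\operatorname{codim}_YE\ge j$. If moreover the vectors $Yg_1,\dots,Yg_j\in\R^m$ are dependent at each point of $E$, then $\operatorname{codim}_YE\ge j+1$.
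\end{lemma}

\begin{proof}[\textbf{Proof}]
We may assume that $E$ is relatively compact in a chart with coordinates $(g,z)$, $z\in\R^{n-j}$. Then $E$ is covered by $O(t^{j-n})$ Euclidean balls of radius $t$ centered in $E$. Since $|\cdot|\le Cd_Y$, the set $E_t=\{d_Y(\cdot,E)<t\}$ has measure $O(t^j)$.

In the second case, let $a$ be the center of one of these balls, and choose a unit vector $\zeta$ with $Y\langle\zeta,g\rangle(a)=0$. Then $|Y\langle\zeta,g\rangle|\le C't$ within Euclidean distance $Ct$ of $a$. So $|\langle\zeta,g\rangle|\le C't^2$ along every sub-unit curve of length $t$ that starts in the part of $E$ inside this ball. Each ball thus contributes $O(t^{n+1})$, and $|E_t|=O(t^{j+1})$.

Finally, take a maximal $t$-separated set $\{a_i\}\subset E$ for $d_Y$. The balls $B_Y(a_i,t)$ cover $E$, and $\sum|B_Y(a_i,t)|\le C|E_t|$ by doubling.
\end{proof}

Let $a\in S$. Since $F$ is a nonzero polynomial and the commutators of $Y$ span, there is a least $l\ge1$ such that $Y_IF(a)\ne0$ for some word of length $l$. Put
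\[
V(a)=\operatorname{span}\{d(Y_IF)(a):0\le|I|\le l-1\}.
\]
We call $a$ \emph{tame} if $\dim V(a)\le2$ and no nonzero covector in $V(a)$ annihilates all the $Y_j(a)$. Every point where $YF\ne0$ is tame. At a point which is not tame, Lemma \ref{L:codim} applies either with three of the functions $Y_IF$, or with two of them whose horizontal gradients are dependent. There are countably many choices of words, so
\begin{equation}\label{wild}
\operatorname{codim}_Y\{a\in S: a\text{ is not tame}\}\ge3 .
\end{equation}

\begin{lemma}\label{L:form}
Let $a$ be tame and $j=\dim V(a)\in\{1,2\}$. There are an affine map $f:\Rn\to\R^j$, with $f(a)=0$ and the vectors $Yf_i(a)$ orthonormal, and a homogeneous polynomial $Q$ of degree $l$ on $\R^j$, such that
\[
F=Q(f)+O(d_Y(a,\cdot)^{l+1}).
\]
Moreover, $Q$ takes a negative value.
\end{lemma}

\begin{proof}[\textbf{Proof}]
By tameness we can choose $f$ so that the $df_i$ form a basis of $V(a)$ and the $Yf_i(a)$ are orthonormal. If $|J|\le l-2$, then $d(Y_JF)(a)$ lies in $V(a)$ and annihilates every $Y_i(a)$, so it is zero. Thus $ZY_JF(a)=0$ for every vector field $Z$.

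Interchanging two adjacent letters in a word $I$ of length $l$ changes $Y_I$ by an operator $Y_{J'}[Y_i,Y_{i'}]Y_{J''}$. Commuting the bracket to the left, we write this as a sum of terms $ZY_J$ with $|J|\le l-2$. Hence the tensor $(Y_IF(a))_{|I|=l}$ is symmetric. In its first index it takes values in the span of the $Yf_i(a)$, and by symmetry it does so in every index. So there is a homogeneous $Q\not\equiv0$ of degree $l$ with $Y_I(F-Q(f))(a)=0$ for all $|I|\le l$. Repeated integration along sub-unit curves gives the expansion.

Take $e_t$ from \eqref{cork}, and a sequence $t\to0$ along which $f(e_t)/t\to\zeta_o$. For $|\zeta|<c$, follow the field $\sum_i\langle\zeta,Y_if(a)\rangle Y_i$ from $e_t$ for time $t$. This curve stays in $B_Y(e_t,ct)$ and changes $f$ by $t\zeta+O(t^2)$. Dividing the inequality $F\le0$ by $t^l$, we obtain $Q(\zeta_o+\zeta)\le0$. Since $Q$ cannot vanish on an open set, it takes a negative value.
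\end{proof}

Put $F_t^+=\overline{B_Y(a,t)}\cap\{F\ge0\}$. The next lemma reduces decay estimates to the construction of barriers on this compact set.

\begin{lemma}\label{L:crit}
Let $a\in S$ and $\beta,C_o>0$. Suppose that for every $\theta\in(0,1)$ and all $t<t(\theta)$ there is a function $h$, smooth near $F_t^+$, such that
\[
h>0\ \text{ and }\ t^2L_\infty h\le-\tfrac12\ \text{ on }F_t^+,\qquad h\le C_o\theta^\beta\ \text{ on }F_{\theta t}^+ .
\]
Then $\mm(a,t)=O(t^{\beta'})$ for every $\beta'<\beta$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Apply \eqref{chi} to the system $Y$. We get $\chi\ge0$ with $\chi=0$ on $B_Y(a,ct)$, $\chi=1$ off $B_Y(a,t)$, and $t^2|L_\infty\chi|\le C_1$. Let $w=\chi+4C_1h$. For large $k$, the set $\overline{B_Y(a,t)}\cap\{\tilde\rho_k\ge0\}$ lies in any prescribed neighborhood of $F_t^+$, so $h>0$ and $L_kw<0$ on it. There the maximum principle gives $v_k\le w\sup_{B_Y(a,t)}v_k$. Letting $k\to\infty$, we find for $\theta<c$ and $t<t(\theta)$
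\[
\mm(a,\theta t)\le4C_oC_1\theta^\beta\,\mm(a,t).
\]
Fix $\theta$ with $4C_oC_1\theta^\beta\le\theta^{\beta'}$ and iterate.
\end{proof}

\begin{prop}\label{P:tame}
If $a$ is tame, then $\mm(a,t)=O(t^\beta)$ for every $\beta<1$.
\end{prop}

\begin{proof}[\textbf{Proof}]
Let $f,Q$ be as in Lemma \ref{L:form}, and let $\mathcal C=\{Q\ge0,\ |\zeta|\le2\}$. As $t\to0$, the image of $F_t^+$ under $f/t$ lies within $o(1)$ of $\mathcal C$. If $\Psi$ is smooth near $\mathcal C$, then $t^2L_\infty[\Psi(f/t)]=(\Delta\Psi)(f/t)+O(t)$ on $F_t^+$. By Lemma \ref{L:crit} it is enough to find, for $0<\beta<1$, a function $\Psi>0$ near $\mathcal C$ with $\Delta\Psi\le-1$, and with $\Psi\le C\theta^\beta$ for $|\zeta|\le2\theta$, where $C$ is independent of $\theta$.

If $j=1$, then $Q$ is negative on an open half-line. We may assume $\mathcal C\subset[0,2]$, and take $\Psi=(\zeta+\theta)(3-\zeta)$.

Let $j=2$. The set $\{Q\ge0\}$ meets the unit circle in finitely many closed arcs or points, and \emph{each arc has length at most $\pi$}. For even $l$ this holds because $Q$ is negative at two antipodal points. For odd $l$, a longer arc would force $Q$ to vanish on an open arc.

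Fix $\beta_1\in(\beta,1)$. Enlarge these arcs to disjoint open arcs of length $<\pi/\beta_1$, with midpoints $\varphi_i$. After a rotation we may assume that they miss the negative real axis. Let $O$ be the part of $\{|\zeta|<3\}$ covered by the corresponding sectors and by the disc $\{|\zeta|<\theta^4\}$. This is a simply connected neighborhood of $\mathcal C$. Let $\Psi$ solve $\Delta\Psi=-1$ in $O$ with zero boundary values.

We use the identity $\Delta(R^{\tau}\cos\tau_1\varphi)=(\tau^2-\tau_1^2)R^{\tau-2}\cos\tau_1\varphi$ twice. Since $O$ misses $(-\infty,-\theta^4]$, comparison in $O$ gives
\[
\Psi\le C|\zeta+\theta^4|^{1/4}\cos\big(\tfrac13\arg(\zeta+\theta^4)\big).
\]
Hence $\Psi\le C\theta$ for $|\zeta|\le\theta^4$. Comparison in each sector outside this disc then gives $\Psi\le C\theta+C|\zeta|^\beta\cos(\beta_1(\arg\zeta-\varphi_i))$. This is the required bound.
\end{proof}

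Suppose now that $D$ is of type $\le2$. By Lemma \ref{L:type}, $|YF|+\sum|[Y_i,Y_j]F|>0$ on $\BB$. If $a\in S$ and $YF(a)=0$, it follows that $dF(a)\ne0$ and that the matrix $A(a)=(Y_iY_jF(a))$ is not symmetric. The columns of $A(a)$ are the horizontal gradients of the functions $Y_jF$. Applying the second part of Lemma \ref{L:codim} to $F$ and to $i$ of these functions, we obtain
\begin{equation}\label{rank}
\operatorname{codim}_Y\{a\in S: YF(a)=0,\ \operatorname{rank}A(a)\ge i\}\ge i+2 .
\end{equation}
In $\HN$ the matrix $([Y^k_i,Y^k_j]\tilde\rho_k)$ is a scalar multiple of the symplectic matrix, and hence so is $A-A^T\ne0$. In that case $\operatorname{rank}A(a)\ge N$.

\begin{prop}\label{P:rank}
Let $D$ be of type $\le2$. If $a\in S$, $YF(a)=0$ and $A(a)$ has rank one, then $\mm(a,t)=O(t^\beta)$ for every $\beta<1/2$.
\end{prop}

\begin{proof}[\textbf{Proof}]
As $A$ is not symmetric, $A_{ij}=e_i(\lambda e_j+\lambda'e'_j)$ with $e,e'$ orthonormal and $\lambda'>0$. A suitable linear combination $f$ of the $Y_jF$ has $f(a)=0$ and $Yf(a)=e$. Put $g=(F-\lambda f^2/2)/\lambda'$. Then $g(a)=0$, $Yg(a)=0$ and $Y_iY_jg(a)=e_ie_j'$. On $B_Y(a,t)$ this gives
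\[
Yf=e+O(t),\quad g=O(t^2),\quad Yg=fe'+O(t^2),\quad L_\infty g=O(t).
\]
Set $(\zeta,\tau)=(f/t,g/t^2)$. For smooth $\Psi$ we find $t^2L_\infty[\Psi(\zeta,\tau)]=\Psi_{\zeta\zeta}+\zeta^2\Psi_{\tau\tau}+O(t)$. The image of $F_t^+$ lies in a fixed compact set $\mathcal C\subset\{\tau\ge-C\zeta^2\}$.

A direct computation shows that
\[
U=\big(\tau+\sqrt{\tau^2+\zeta^4/4}\,\big)^{1/4}
\]
solves $U_{\zeta\zeta}+\zeta^2U_{\tau\tau}=0$ off the half-line $\{\zeta=0,\tau\le0\}$. It is nondecreasing in $\tau$, and $U\ge c|\zeta|^{1/2}$ on $\mathcal C$. For a large $C_2$ independent of $\theta$, the function $\Psi=C_2U(\zeta,\tau+\theta^2)-\zeta^2/2$ is therefore smooth and positive near $\mathcal C$. It satisfies $\Psi_{\zeta\zeta}+\zeta^2\Psi_{\tau\tau}=-1$, and is at most $C\theta^{1/2}$ on the image of $F^+_{\theta t}$. Now apply Lemma \ref{L:crit}.
\end{proof}

We return to general $D$, and show that the gradients stay bounded outside a set of codimension two. Some care is needed because $F$ may have multiple factors.

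\begin{prop}\label{P:reg}
After passing to a subsequence, there is a compact $Z\subset S$ with $\operatorname{codim}_YZ\ge2$ and the following property. If, along some subsequence, $y_k\in S_k$, $\Phi_k(y_k)\notin\Sigma$ and $y_k\to a\notin Z$, then $|Y^kv_k(y_k)|$ does not tend to infinity.
\end{prop}

\begin{proof}[\textbf{Proof}]
Rotate the coordinates $\xi=(\xi',\xi_n)$ so that $F$ is a constant multiple of a monic polynomial in $\xi_n$. Let $F^\flat$ and $T_k^\flat$ be the square-free parts of $F$ and $T_k$. For large $k$, $T_k^\flat$ depends on $\xi_n$. The resultant $R_k(\xi')$ of $T_k^\flat$ and $\p_nT_k^\flat$ is then a nonzero polynomial of bounded degree. After normalizing, we may assume $R_k\to R\not\equiv0$. Put
\[
Z=S\cap\big(\{R(\xi')=0\}\cup\{YF^\flat=0\}\big).
\]
The algebraic sets $\{F=R=0\}$ and $\{F^\flat=0,\ dF^\flat=0\}$ have dimension at most $n-2$. The rest of $Z$ consists of characteristic points of a smooth hypersurface. By Lemmas \ref{L:der} and \ref{L:codim}, $\operatorname{codim}_YZ\ge2$.

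Let $y_k\to a\notin Z$. Choose a ball $\mathcal B\subset\mathbb C^{n-1}$ centered at $a'$ with $R\ne0$ on $\overline{\mathcal B}$. Then choose $\ell>1$ with $F\ne0$ on $\overline{\mathcal B}\times\{\xi_n\in\mathbb C:|\xi_n|=\ell\}$. For large $k$ the same is true of $R_k$ and $T_k$. Over $\mathcal B$ the roots of $T_k^\flat(\xi',\cdot)$ are simple and constant in number. So there is a holomorphic root $\lambda_k$ on $\mathcal B$ whose graph passes through $\Theta_k^{-1}(y_k)$. It is real at real points, by uniqueness, and $|\lambda_k|<\ell$, by continuity.

Along a subsequence $\lambda_k\to\lambda$ locally uniformly with all derivatives. Hence, in a fixed real neighborhood of $a$,
\[
g_k:=(\xi_n-\lambda_k(\xi'))\circ\Theta_k^{-1}\longrightarrow g:=\xi_n-\lambda(\xi')\quad\text{in }C^2 .
\]
The hypersurface $\{g=0\}$ contains $a$ and lies in $\{F^\flat=0\}$. Since $YF^\flat(a)\ne0$, we get $Yg(a)\ne0$. Also $g_k(y_k)=0$ and $\{g_k=0\}\subset\{\tilde\rho_k=0\}$. Lemma \ref{L:bar}, applied to $L_k$, $g_k$ and $v_k$, now bounds $|Y^kv_k(y_k)|$ along this subsequence.
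\end{proof}

The results of this section combine as follows.

\begin{cor}\label{C:cover}
Let $1<p<p_*$, $\ell\ge1$ and $\delta>0$. Then $Z$ is covered by finitely many balls $B_Y(a_i,t_i)$, with $a_i\in Z$ and $t_i<\delta$, such that
\[
\sum_i|B_Y(a_i,t_i)|\;t_i^{-1-p}\,\mm(a_i,\ell t_i)^p<\delta .
\]
\end{cor}

\begin{proof}[\textbf{Proof}]
Say that $E\subset Z$ is of class $(j,\beta)$ if $\operatorname{codim}_YE\ge j$ and $\mm(a,t)=O(t^\beta)$ at each $a\in E$. Split such a set into countably many parts on which the implied constant is bounded. We see that $E$ has countable covers with arbitrarily small radii and sum, provided that
\begin{equation}\label{cond}
p(1-\beta)<j-1 .
\end{equation}
By Proposition \ref{P:tame}, the tame points of $Z$ are of class $(2,\beta)$ for every $\beta<1$, so they impose no restriction on $p$. For the remaining points there are three estimates.
\begin{itemize}
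\item They are of class $(3,\alpha)$, by \eqref{wild} and \eqref{alpha}. Here \eqref{cond} reads $p<2/(1-\alpha)$.
\item In type $\le2$ we use \eqref{rank}. The points where $A$ has rank one are of class $(3,\beta)$ for every $\beta<1/2$, by Proposition \ref{P:rank}. The others are of class $(4,\alpha)$. This allows $p<\min\{4,3/(1-\alpha)\}$.
\item In $\HN$ they are of class $(N+2,\alpha)$. This allows $p<(N+1)/(1-\alpha)$.
\end{itemize}
Since $Z$ is compact, we can pass to a finite subcover.
\end{proof}

\section{\textbf{$L^p$ boundary estimates for the horizontal gradient}}\label{S:grad}

Fix $1<p<p_*$. For $u\in\U(x,r)$ put
\[
\E(x,r)=\frac{|B(x,r)|}r\Big(\frac1r\sup_{B(x,r)}u\Big)^p .
\]
The next theorem takes the place of the pointwise estimate \cite[Theorem 6.6]{CGN}.

\begin{thrm}\label{T:grad}
There exist $C,r_1>0$ such that for $x\in\p D$, $r<r_1$ and $u\in\U(x,r)$
\[
\int_{\Delta(x,\kappa r)}|Xu|^p\,d\sigma_X\le C\,\E(x,r).
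\]
\end{thrm}

We obtain it by iterating the following lemma.

\begin{lemma}\label{L:step}
There exist $\Lambda\ge3$ and $r_1>0$ with the following property. For $x\in\p D$, $r<r_1$ and $u\in\U(x,r)$ there are finitely many balls $B(z_i,s_i)\subset B(x,r)$, with $z_i\in\p D$ and $s_i\le r/2$, such that
\begin{itemize}
\item[(a)] $\sum_i\E(z_i,s_i)\le\frac12\E(x,r)$;
\item[(b)] $|Xu|\le\Lambda r^{-1}\sup_{B(x,r)}u$ on $\Delta(x,\kappa r)\setminus\big(\Sigma\cup\bigcup_i\Delta(z_i,\kappa s_i)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}[\textbf{Proof}]
Otherwise there are $x_k$, $r_k\to0$ and $u_k$, with $\sup u_k=1$, for which no family of balls works with $\Lambda=k$. Apply section \ref{S:limit} to this sequence. Take the cover of Corollary \ref{C:cover} with $\ell=4/\kappa$ and $\delta$ small. Choose $a_{i,k}\in S_k$ tending to $a_i$, and set $z_i=\Phi_k(a_{i,k})$ and $s_i=2t_ir_k/\kappa$. By \eqref{balls}, for large $k$,
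\[
\Phi_k(B_Y(a_i,t_i))\subset B(z_i,\kappa s_i),\qquad B(z_i,s_i)\subset\Phi_k(B_Y(a_i,\ell t_i))\subset B(x_k,r_k).
\]
Theorem \ref{T:scale}(a) and the doubling property for $Y$ give
\[
\limsup_{k\to\infty}\sum_i\frac{\E(z_i,s_i)}{\E(x_k,r_k)}\le C\sum_i|B_Y(a_i,t_i)|\,t_i^{-1-p}\,\mm(a_i,\ell t_i)^p\le C\delta ,
\]
with $C$ independent of $\delta$. For small $\delta$, then, (a) holds for all large $k$, and so (b) must fail.

By \eqref{kappa} this yields points $y_k\in S_k\setminus\bigcup_iB_Y(a_i,t_i)$ with $\Phi_k(y_k)\notin\Sigma$ and $|Y^kv_k(y_k)|>k$. A subsequence converges to a point of $S\setminus Z$, which contradicts Proposition \ref{P:reg}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:grad}}]
Apply Lemma \ref{L:step} to $B(x,r)$, then to each ball that it produces, and so on. Let $\mathcal F$ be the family of all these balls, including the first. By (a), $\sum_{\mathcal F}\E\le2\E(x,r)$.

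We claim that for every $y\in\Delta(x,\kappa r)\setminus\Sigma$ there is $B(z,t)\in\mathcal F$ with
\[
y\in\Delta(z,\kappa t),\qquad|Xu(y)|\le\Lambda t^{-1}\sup_{B(z,t)}u .
\]
If not, then $Xu(y)\ne0$, and by (b) we have $y\in\Delta(z_j,\kappa t_j)$ for a sequence of balls $B(z_j,t_j)\in\mathcal F$ with $t_j\to0$. These balls contain $B(y,t_j/2)$. The sub-unit curve from $y$ with constant control $Xu(y)/|Xu(y)|$ enters $D$, and along it $u$ has initial derivative $|Xu(y)|$. Hence $\liminf_jt_j^{-1}\sup_{B(z_j,t_j)}u\ge|Xu(y)|/2$. Since $\Lambda\ge3$, the claim holds after all.

From the claim and Corollary \ref{C:ahl} we conclude that
\[
\int_{\Delta(x,\kappa r)}|Xu|^p\,d\sigma_X\le C\Lambda^p\sum_{\mathcal F}\E\le2C\Lambda^p\,\E(x,r).\qedhere
\]
\end{proof}

\section{\textbf{Reverse H\"older inequalities and $L^p$ solvability}}\label{S:RH}

\begin{proof}[\textbf{Proof of Theorem \ref{T:main}}]
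Corollary \ref{C:ahl} and Theorem \ref{T:CG}(d) give \eqref{ahl}. Apply Theorem \ref{T:grad} to $G(x_1,\cdot)$ in $B(x_o,r/\kappa)$. By \eqref{ahl} and Theorem \ref{T:CG}(a),(b), the left-hand side of \eqref{RH} is at most
\[
\frac Cr\sup_{B(x_o,r/\kappa)}G(x_1,\cdot)\le\frac{Cr}{|B(x_o,r)|}\,\omega^{x_1}(\Delta)\le C\,\frac{\omega^{x_1}(\Delta)}{\sigma_X(\Delta)} .
\]
By Theorem \ref{T:ac}, this is the right-hand side of \eqref{RH}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:dir}}]
Choose $p<p_*$ with $p'<q$. Let $y\in\p D$, let $x$ lie in the nontangential region at $y$, and put
\[
R_j=2^jd(x,\p D),\qquad E_j=\{z\in\p D: R_j\le d(x,z)<2R_j\},\qquad j\ge0 .
\]
Fix $c\le1/4$ so small that Theorem \ref{T:grad} and \eqref{decay} apply at radius $cR_j$ whenever $E_j\ne\varnothing$. For $z\in E_j$ and $w\in D\cap B(z,cR_j)$ we have
\[
G(x,w)\le C\,2^{-j\alpha}R_j^2/|B(y,R_j)| .
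\]
For bounded $j$ this is \eqref{green}. For large $j$ it follows from \eqref{green} and \eqref{decay}, since $G(\cdot,w)\in\U(y,cR_j)$.

Cover $E_j$ by a bounded number of sets $\Delta(z,\kappa cR_j)$ with $z\in E_j$. Theorem \ref{T:grad} gives $\|K(x,\cdot)\|_{L^p(E_j,\sigma_X)}\le C2^{-j\alpha}(R_j/|B(y,R_j)|)^{1/p'}$. Using H\"older's inequality and summing in $j$, we obtain
\[
\int_{\p D}|\phi|\,K(x,\cdot)\,d\sigma_X\le C\,\mathcal M(|\phi|^{p'})(y)^{1/p'},\qquad\mathcal Mg(y)=\sup_R\frac R{|B(y,R)|}\int_{\Delta(y,R)}|g|\,d\sigma_X ,
\]
where $R$ ranges up to a fixed multiple of $\operatorname{diam}D$. By Corollary \ref{C:ahl}, $\sigma_X(\Delta(y,5R))\le C|B(y,R)|/R$. So $\mathcal M$ is bounded on $L^\infty(\sigma_X)$, and of weak type $(1,1)$ by Vitali's lemma. It is therefore bounded on $L^{q/p'}(\sigma_X)$.

Since $K(x,\cdot)\in L^p(\sigma_X)$, Theorem \ref{T:ac} shows that $\phi\in L^1(\omega^x)$ and gives the formula for $u$. The bound on $u^*$ follows from the last display. Continuous data are attained continuously, because $D$ is regular. Nontangential convergence a.e.\ then follows by density, using a finite exponent $q$.
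\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:sigma}}]
Write $\Delta=\Delta(x,\kappa r)$, and let $\mu$ be as in Lemma \ref{L:type}. For $y\in\Delta\setminus\Sigma$ apply Lemma \ref{L:bar} at $\Phi^{-1}(y)$, with $g=\tilde\rho/\mu$ and $w=rW(y)/\mu$. Together with Theorem \ref{T:CG}, this gives
\[
P(x_1,y)\le\frac{C\mu}{r^2}\sup_{B(x,r)}G(x_1,\cdot)\le\frac{C\mu}{|B(x,r)|}\,\omega^{x_1}(\Delta).
\]
By \eqref{area}, \eqref{pull} and Lemma \ref{L:type} we have $\sigma(\Delta)\le C|B(x,r)|/\mu$. The first assertion follows.

It implies $\omega^{x_1}(\Delta)\le C\sigma(\Delta)\,\omega^{x_1}(2\Delta)/\sigma(2\Delta)$, so $\sigma$ is doubling because $\omega^{x_1}$ is. It also implies that the maximal function with respect to $\omega^{x_1}$ is bounded by a multiple of that with respect to $\sigma$. We conclude by Theorem \ref{T:CG}(c), the maximal theorem and density.
\end{proof}

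\section{\textbf{Examples and some open problems}}\label{S:ex}

\paragraph{\bf Sharpness in the Heisenberg groups.} For $N=1$ the following example is that of Jerison \cite{J}. For $N\ge2$ we use a variant whose characteristic set has dimension $N$.

\begin{proof}[\textbf{Proof of Theorem \ref{T:sharp}(a)}]
Let $k=\max\{2,N\}$, and consider $\mathcal G=\Delta_x+|x|^2\p_t^2$ on $\R^k\times\R$. Write $|x|^2/2=R\sin\varphi$ and $t=R\cos\varphi$. The function $w=R^{\beta/2}g(\varphi)$ solves $\mathcal Gw=0$ when
\[
-(\sin^{k/2}\varphi\;g')'=\tfrac14\beta(\beta+k)\sin^{k/2}\varphi\;g .
\]
Let $g>0$ be the first eigenfunction on $(0,\varphi_o)$ which is regular at $0$ and vanishes at $\varphi_o$. Since $k/2\ge1$, logarithmic cut-offs show that the eigenvalue tends to $0$ as $\varphi_o\to\pi$. So for arbitrarily small $\beta>0$ we have a positive solution $w$ in a region $\{t>-M|x|^2\}$ which vanishes on its boundary.

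For $N\ge2$ use coordinates in which $X_i=\p_{x_i}$ and $X_{N+i}=\p_{y_i}+x_i\p_t$. Then $-\LL=\mathcal G$ on functions independent of $y$. For $N=1$ use exponential coordinates $(x,t)\in\R^2\times\R$. After rescaling $t$, we have $-\LL=\mathcal G$ on functions of $(|x|,t)$.

Let $D$ be a smooth bounded domain which agrees with $\{t>-M|x|^2\}$ near the origin. It is $NTA_X$ by \cite{MM}, so $G(x_1,\cdot)\ge cw$ near the origin by Theorem \ref{T:CG}(a). As $g'(\varphi_o)\ne0$, we get $K\ge c|x|^{\beta-1}$ there, while $W\approx|x|$. Hence $\int K^p\,d\sigma_X=\infty$ as soon as $p(1-\beta)\ge k+1$.
\end{proof}

\paragraph{\bf Sharpness in step three.} In the next example the blow-up of the boundary is singular along a line.

\begin{proof}[\textbf{Proof of Theorem \ref{T:sharp}(b)}]
For $(x,z)\in\R^3\times\R$, $x=(x',x_3)$, let $X_i=\p_{x_i}$ for $i\le3$, and $X_4=(|x|^2+z^2)\p_z$. This system has step three at the origin and is elliptic elsewhere. Put
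\[
Q(x)=|x'|^2-\eps^2x_3^2,\qquad f=z+Q(x),\qquad 0<\eps<1/2 .
\]
Let $D$ be a smooth bounded domain which agrees with $\{f>0\}$ near the origin.

\emph{The domain is $NTA_X$.} Only small scales near the origin need checking. Let $\mathcal N=(|x|^4+z^2)^{1/4}\approx|x|+|f|^{1/2}$. Since $|X\mathcal N|\le C$ and $|Xf|\le C\mathcal N$, the function $\psi=f/\mathcal N$ is $d$-Lipschitz. Write $x'=|x'|e$ and $x_3=\varsigma|x_3|$ with $|e|=|\varsigma|=1$, and let $v^+=(e,-\varsigma)$, $v^-=(-e,2\varsigma/\eps)$. Then
\[
\pm\big(f(x+tv^\pm,z)-f(x,z)\big)\ge ct(|x|+t),\qquad t>0 .
\]
If $\pm f(x,z)\ge0$, it follows that $\pm\psi(x+tv^\pm,z)\ge ct$. This gives both corkscrew conditions.

From a point of $D$, the ray in the direction $v^-$ reaches $\p D$ in time at most $C\psi$. So $d((x,z),\p D)$ is comparable to $\psi$, and to the Euclidean distance from $x$ to the boundary of the slice $\Om_z=\{Q>-z\}$. Each slice is a dilate of one of the three Euclidean uniform domains $\Om_{-1},\Om_0,\Om_1$. Hence the Harnack chain condition holds for points of the same slice.

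Given two points of $D$ joined by a sub-unit curve of length $r$, translate the curve by $\ell rv^+$, with $v^+$ computed at its initial point. For large $\ell$ we have $|x+\ell rv^+|\ge c|x|$ along the curve. So the translate has length at most $Cr$, with $C$ independent of $\ell$. It starts at distance $\ge c\ell r$ from $\p D$, and for large $\ell$ it stays at distance $\ge r$. Its endpoints lie in the slices of the two given points, which completes the chain.

\emph{Failure of \eqref{RH}.} Let $w$ be a positive homogeneous harmonic function in the cone $\Om_0$ which vanishes on $\p\Om_0$. Its degree $\beta>0$ tends to $0$ with $\eps$, because points of $S^2$ have zero capacity. Let $G$ be the Green function with a fixed pole, let $\mathbf e=(1,0,0)$, and put $\gamma_r=G(r\mathbf e,0)$.

The functions $G(rx,r^3z)/\gamma_r$ are positive solutions in domains that converge to $\Om_0\times\R$. By the elliptic Harnack inequality, along a sequence $r\to0$ they converge to a positive solution $G_o$ of $(\Delta_x+|x|^4\p_z^2)G_o=0$ in $\Om_0\times\R$.

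The function $\underline w=w\,(1+|x|^2-z^2)$ satisfies $(\Delta_x+|x|^4\p_z^2)\underline w=(6+4\beta-2|x|^4)w\ge0$ for $|x|<1$. It is nonpositive for $|x|\le1$, $|z|=2$. By Hopf's lemma, $G_o\ge c\,\underline w$ for $|x|=1$, $|z|\le2$. The maximum principle now gives
\[
G_o(t\mathbf e,z)\ge ct^\beta,\qquad0<t<1,\ |z|\le1/2 .
\]

Fix a small $t$, and then take $r$ in our sequence small depending on $t$. With $\ell$ a large constant, consider the points $(rt\mathbf e,\,j\ell(rt)^3)$ for integers $j$ with $|j|\ell t^3\le1/2$. There are about $t^{-3}$ of them, each at distance $\approx rt$ from $\p D$ and from a boundary point $y_j$ in its slice. The $z$-coordinate varies by at most $C(rt)^3$ on $B(y_j,rt)$. So the sets $\Delta_j=\Delta(y_j,rt)$ are disjoint, and they lie in $\Delta=\Delta(0,Cr)$.

By \cite{NSW} and \eqref{ahl}, $\sigma_X(\Delta_j)\approx(rt)^5$ and $\sigma_X(\Delta)\approx r^5$. By Theorem \ref{T:CG}(b), the mean of $K$ is at least $ct^{\beta-1}\gamma_r/r$ on each $\Delta_j$, and at most $C\gamma_r/r$ on $\Delta$. Thus \eqref{RH} would imply $t^{2-p(1-\beta)}\le C$ for all small $t$. If $p>2$, this is false when $\eps$ is small.
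\end{proof}

\paragraph{\bf Outer gauge balls.} It is asked in \cite[Section 9]{CGN} whether the $X$-balls in iii) can be replaced by gauge balls in a general Carnot group, the question being open already in step two. We settle that case. We use exponential coordinates $(x,t)$, with $X$ an orthonormal basis of the first layer, and the gauge $(|x|^4+16|t|^2)^{1/4}$.

\begin{prop}
Let $D$ be a $C^\infty$ domain in a Carnot group of step two. Suppose that for some $R_o>0$ every boundary point is touched from outside by gauge balls of all radii $r<R_o$. Then $1$ is a decay exponent of $D$. Consequently $XG(x_1,\cdot)$ is bounded near $\p D$, and \eqref{RH} holds for every $p>1$.
\end{prop}

\begin{proof}[\textbf{Proof}]
Let $f=|x|^4+16|t|^2-1$ and $\Om=\{0<f<1\}$. This is a smooth $NTA_X$ domain by \cite{MM}. Let $u$ solve $\LL u=0$ in $\Om$ with $u=f$ on $\p\Om$. We claim that $u\le Cd(\cdot,y)$, uniformly for $y\in\{f=0\}$. Translates and dilates of $u$ are then barriers which give \eqref{decay} with $\alpha=1$. The remaining assertions follow from the interior gradient estimate \cite[Corollary 5.3]{CGN} and Theorem \ref{T:main}.

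A computation gives $0\le-\LL f\le C|x|^2$ and $\sum_jx_jX_jf=4|x|^4$. Hence $W=W(y)$ satisfies $W\ge c|x(y)|^3$. Put $M(r)=\sup_{\Om\cap B(y,r)}u$, and let $\theta$ be small. If $W/\theta\le r\le r(\theta)$, then $|\LL f|\le Cr^{2/3}\le\theta^2$ on $B(y,r)$.

Let $h$ solve $\LL h=0$ in $\Om\cap B(y,r)$ with boundary values $f$. Comparison with $\theta^2(r^2-|x-x(y)|^2)$ gives $0\le h-f\le\theta^2r^2$. Therefore $h\le C\theta^2r^2$ on $\Om\cap B(y,\theta r)$. On the other hand $\sup_{\Om\cap B(y,r/M_o)}h\ge cr^2$, because $B(y,r/M_o)$ contains a Euclidean ball about $y$ of radius comparable to $r^2$. By Theorem \ref{T:CG}(a),
\[
M(\theta r)\le C\theta^2M(r)\le\theta M(r)
\]
for a suitable fixed $\theta$. Iterating, we get $M(r)\le Cr$ for all $r\ge W$.

If $W>0$, apply Lemmas \ref{L:type} and \ref{L:bar} to $\Om$ at the point $y$ and the scale $r=cW$. Here $w=rW/\mu\approx1$, so $u\le CM(W)\,d(\cdot,y)/W\le Cd(\cdot,y)$ on $\Om\cap B(y,W)$. This proves the claim.
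\end{proof}

\paragraph{\bf Open problems.} We do not know whether $K(x,\cdot)\in L^2(\sigma_X)$ for smooth domains without the exterior corkscrew condition, nor whether the last proposition extends to higher step. Smoothness enters our argument through Lemma \ref{L:poly}, so rough domains, such as those bounded by intrinsic Lipschitz graphs (see \cite[Question 1]{OV}), are not covered here.

\end{document}
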